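\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[prop]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}

\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
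\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\kbar}{\overline{k}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\psibar}{\overline{\psi}}
\newcommand{\sic}{\mathrm{sc}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}

\title[Local Galois deformation rings and derivations]
{On the dimension of local Galois deformation rings:\\ counting derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pa\v{s}k\={u}nas and Quast that framed
deformation rings of mod $p$ representations of the Galois group of a $p$-adic
field, valued in any generalised reductive group, are flat, reduced complete
intersections of expected dimension with normal generic fibre. The proof counts
the derivations of a single field of characteristic $p$. It involves no
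pseudocharacters and no induction on the group. It also recovers their
description of the irreducible components, with a better bound on the singular locus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$ and an extension $F$ of $\Qp$ of finite degree $d$, with absolute
Galois group $\Gamma$. Our coefficient ring is the ring of integers $\OO$ of a
finite extension $L$ of $\Qp$. We write $\varpi$ for a uniformiser and $k$ for the
residue field.

Let $G$ be a \emph{generalised reductive} group scheme over $\OO$. This means that
$G$ is smooth and affine, $G^0$ is reductive and $G/G^0$ is finite. Given a continuous
representation $\rhobar:\Gamma\to G(k)$, let $R^{\square}_{\rhobar}$ be the complete
local noetherian $\OO$-algebra which classifies the continuous lifts of $\rhobar$ to
local artinian $\OO$-algebras with residue field $k$.

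The following theorem is due to B\"ockle--Iyengar--Pa\v{s}k\={u}nas \cite{BIP} for
$G=\GL_m$, and to Pa\v{s}k\={u}nas--Quast \cite[Theorem 1.1]{PQ} in general. Our
purpose is to give a simpler proof of it, for all $p$, $F$, $G$ and $\rhobar$.

\begin{thm}[Corollaries \ref{cor_lci}, \ref{cor_normal}]\label{intro_1}
The $\OO$-algebra $R^{\square}_{\rhobar}$ is a flat local complete intersection of
relative dimension $(d+1)\dim G_k$. It is reduced, and $R^{\square}_{\rhobar}[1/p]$ is
normal. The representation $\rhobar$ lifts to the ring of integers of a finite
extension of $L$.
\end{thm}

\subsection{The conjecture of B\"ockle--Juschka}\label{intro_BJ}
Our argument also yields the irreducible components. Write $G'$ for the derived
group of $G^0$, $G'_{\sic}\to G'$ for its simply connected central cover and
$\pi_1(G')$ for the kernel of this cover. Let $\psibar:\Gamma\to (G/G')(k)$ be
induced by $\rhobar$, and let $R^{\square}_{\psibar}$ be its framed deformation ring.

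\begin{thm}[Theorem \ref{thm_flat}, Corollary \ref{cor_BJ}]\label{intro_2}
The ring $R^{\square}_{\rhobar}$ is flat over $R^{\square}_{\psibar}$. If $\pi_1(G')$ is
\'etale then $\Spec R^{\square}_{\rhobar}\to \Spec R^{\square}_{\psibar}$ is bijective on
irreducible components.
\end{thm}

Say that $L$ is \emph{large} if $G^0$ is split, $G/G^0$ is constant, $\psibar$ lifts
to $\OO$, and all characters of the finite group
$$\mu:=(X^*(G^0/G')\otimes \mu_{p^\infty}(\overline F))^{\Gamma}$$
take values in $\OO$. These conditions hold after a finite extension of $L$; compare
\cite[Section 15.2]{PQ}. The components of $R^{\square}_{\psibar}$ are then indexed by
the characters $\chi$ of $\mu$ (Proposition \ref{tori}), and we let
$R^{\square,\chi}_{\rhobar}$ be the base change of $R^{\square}_{\rhobar}$ to the
component indexed by $\chi$.

\begin{thm}[Corollary \ref{cor_chi}]\label{intro_3}
Suppose that $\pi_1(G')$ is \'etale and $L$ is large. Then $R^{\square,\chi}_{\rhobar}$
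and $R^{\square,\chi}_{\rhobar}/\varpi$ are normal complete intersection domains,
regular in codimension $2d-1$. They are factorial if $F\neq \Qp$.
\end{thm}

Theorem \ref{intro_2} is \cite[Theorem 1.2]{PQ}. Theorem \ref{intro_3} sharpens
\cite[Theorem 1.3, Corollary 1.4]{PQ}, which give regularity in codimension $d$ and
factoriality for $d\ge 3$. The bound $2d-1$ is obtained there only under an additional
hypothesis on Levi subgroups of codimension $2$. We do not treat the results of
\cite{PQ} on deformation rings of pseudocharacters.

\subsection{Bounding the dimension}
All three theorems follow, by obstruction theory and commutative algebra, from one
estimate in characteristic $p$.

\begin{thm}[Theorem \ref{thm_bound}]\label{intro_4}
Let $A$ be a quotient of $R^{\square}_{\rhobar}/\varpi$ which is a domain, let $\Omega$
be an algebraic closure of its fraction field, and let $J$ be the Zariski closure of
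the image of the resulting representation $\rho:\Gamma\to G(\Omega)$. Then
$$\dim A\le (d+1)\dim G_k-d\min(2,\ \dim G_k-\dim J).$$
\end{thm}

Let us sketch the proof. For \emph{every} finite extension $K$ of $\Frac A$, separable
or not, the derivations of $K$ form a $K$-vector space of dimension $\dim A$. A
derivation $\partial$ gives a cocycle
$\gamma\mapsto \partial(\rho(\gamma))\rho(\gamma)^{-1}$, and the space of cocycles
with values in a representation $V$ has dimension $(d+1)\dim V+h^2(V)$. The problem
is to control the term $h^2$, and we do so by using our freedom to enlarge $K$.

First we conjugate $\rho$ into a subgroup $H\ltimes U$ defined over $\kbar$, where
$U$ is the unipotent radical of a parabolic, $H$ is generalised reductive, and the
projection of $\rho$ to $H$ has dense image. Next we lift this projection along a
purely inseparable isogeny, to make the fundamental group of $H'$ \'etale. We then
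count derivations one layer at a time. The semisimple layer has $h^2=0$, because the
image is dense. The toral layer may have $h^2\neq 0$, but the cocycles which come
from derivations lie in the span of those which lift to characteristic zero, where
$h^2$ vanishes. The unipotent layer has $h^2\le \dim U$, and this is absorbed by the
codimension of the parabolic.

To our knowledge, the only earlier proof of Theorem \ref{intro_1} for general $G$ is
that of \cite{PQ}. It constructs a scheme of representations over the deformation
space of Lafforgue's pseudocharacters, studies its GIT quotient and the fibres of the
quotient map, and runs an induction over reductive subgroups. It relies on finiteness
theorems of Wang-Erickson, Cotner and Quast, on the companion paper \cite{defT}, on
deformation theory over local fields and, for normality, on a separate analysis of
Levi subgroups of codimension $2$. None of this is needed here, and no result of
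\cite{BIP}, \cite{BJ}, \cite{PQ} or \cite{defT} is used. Besides standard facts on
algebraic groups, deformation functors and commutative rings, the proof of Theorem
\ref{intro_1} uses local class field theory, Tate's local duality and Euler
characteristic formula, and a theorem of Martin on algebraic groups (Theorem
\ref{martin}). Each of these is also an input to \cite{PQ}.

Several ideas are taken from earlier work. The special locus goes back to
B\"ockle--Juschka \cite{BJ}, and the route from its codimension to normality and
irreducible components is that of \cite{BIP} and \cite{PQ}. From \cite{PQ} we take
the observation that obstructed representations have small Zariski closure, the use
of Martin's theorem to descend subgroups to $\kbar$, the role of
$(\Lie G'_{\sic})^*$, the passage to a group with \'etale $\pi_1$, the error term
$h^2(\Lie U)$, and the notion of continuity of Section \ref{sec_cont}. Dimension
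counts for cocycles have been used to study Zariski dense representations of surface
groups and Fuchsian groups by Kim--Pansu \cite{KP} and Larsen--Lubotzky \cite{LL}.
In characteristic zero, Mikami \cite{Mik} has recently bounded the obstructed locus
in the analytic Emerton--Gee stack for $\GL_m$ by an induction over parabolics. What
we add is the count of derivations in Section \ref{sec_bound}.

\subsection{Overview by section}
Section \ref{sec_groups} contains the group theory. Section \ref{sec_def} recalls the
presentation given by obstruction theory, and Section \ref{sec_cont} extends Tate's
formulas to the coefficient fields we need. Theorem \ref{intro_4} is proved in Section
\ref{sec_bound}. The other theorems are deduced in Sections \ref{sec_ci} and
\ref{sec_comp}.

\subsection{Notation}
Over an algebraically closed field, subgroups of algebraic groups are closed and
reduced unless we say otherwise. The notation $H'$, $H'_{\sic}$, $\pi_1(H')$ is used
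for any generalised reductive $H$. Automorphisms of $H'$ lift uniquely to $H'_{\sic}$
over any base \cite[Exercise 6.5.2]{Con}, so that $H$ acts on $H'_{\sic}$ and on its
Lie algebra.

Let $V$ be a finite dimensional representation of $\Gamma$ over a field which is a
$\Zp$-algebra. We write $V(i)$ for its cyclotomic twists and \emph{define}
$$h^2(V):=\dim V^*(1)^{\Gamma}=\dim V(-1)_{\Gamma}.$$
This number is unchanged by extension of scalars and is subadditive in short exact
sequences. Suppose that the field is algebraically closed of characteristic $p$, that
$V$ is an algebraic representation of a group $J$, and that $\Gamma$ acts through a
homomorphism to $J$ with Zariski dense image. The cyclotomic character modulo $p$ is
trivial on a subgroup of finite index, and the closure of the image of that subgroup
contains $J^0$. Hence
\begin{equation}\label{h2_dense}
h^2(V)\le \dim (V^*)^{J^0}.
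\end{equation}

\section{Generalised reductive groups}\label{sec_groups}

In this section $G$ is a generalised reductive group over $\kbar=\overline{\mathbb F}_p$,
and $\Omega$ is an algebraically closed field containing $\kbar$.

\subsection{R-parabolics}
We recall some facts from \cite[Section 6]{BMR}. A cocharacter $\lambda$ of $G_\Omega$
defines an \emph{R-parabolic} subgroup $P_\lambda$, consisting of the $x$ for which
$c_\lambda(x):=\lim_{t\to 0}\lambda(t)x\lambda(t)^{-1}$ exists. We have
$P_\lambda=L_\lambda\ltimes U_\lambda$, where the centraliser $L_\lambda$ of $\lambda$
is generalised reductive, $U_\lambda$ is the unipotent radical, and $c_\lambda$ is the
projection to $L_\lambda$. The weights of $\lambda$ on $\Lie U_\lambda$ are positive,
and $\dim G=\dim L_\lambda+2\dim U_\lambda$. The preimage under $c_\lambda$ of an
R-parabolic of $L_\lambda$ is an R-parabolic of $G_\Omega$.

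\begin{thm}[Martin {\cite[Section 6, Theorem 10.3]{Mar}}]\label{martin}
Let $H$ be a subgroup of $G_\Omega$ which lies in no proper R-parabolic. Then $H^0$ is
reductive, and some $G(\Omega)$-conjugate of $H$ is defined over $\kbar$.
\end{thm}

\begin{cor}\label{position}
Every subgroup of $G_\Omega$ has a conjugate $J$ for which there is a cocharacter
$\lambda$, defined over $\kbar$, such that $J\subseteq P_\lambda$ and the following hold:
\begin{enumerate}
\item $H:=c_\lambda(J)$ is generalised reductive and defined over $\kbar$;
\item if $\lambda(\Gm)\subseteq H$ then $J=H\ltimes (J\cap U_\lambda)$ and
$J\cap U_\lambda$ is connected.
\end{enumerate}
\end{cor}

\begin{proof}
Let $P_\lambda$ be minimal among the R-parabolics containing the given subgroup $J$.
After conjugation $\lambda$ takes values in a maximal torus defined over $\kbar$, and
so is itself defined over $\kbar$. By minimality $c_\lambda(J)$ lies in no proper
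R-parabolic of $L_\lambda$. Theorem \ref{martin} for $L_\lambda$ shows that (1) holds
after a further conjugation by an element of $L_\lambda(\Omega)$.

Suppose that $\Lambda:=\lambda(\Gm)$ lies in $H$. Then $J\cap \Lambda U_\lambda$ maps
onto $\Lambda$, and so it contains a maximal torus of the connected solvable group
$\Lambda U_\lambda$. After conjugating by an element of $U_\lambda(\Omega)$, which does
not change $H$, we have $\Lambda\subseteq J$. For $x\in J$ the morphism
$t\mapsto \lambda(t)x\lambda(t)^{-1}$ now extends to a morphism $\mathbb A^1\to J$
joining $x$ to $c_\lambda(x)$. It stays in $U_\lambda$ if $x\in U_\lambda$. Thus
$H\subseteq J$ and $J\cap U_\lambda$ is connected, which gives (2).
\end{proof}

\subsection{Simply connected covers}
The next two lemmas are variants of results in \cite[Sections 2.3, 10]{PQ}.

\begin{lem}\label{cover}
There is a bijective homomorphism $\widetilde G\to G$ of generalised reductive groups
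over $\kbar$ such that $\pi_1(\widetilde G')$ is \'etale.
\end{lem}

\begin{proof}
Finitely generated subgroups of $G(\kbar)$ are finite, so some finite subgroup $\Phi$
meets every component of $G$. Let $Z$ be the maximal central torus of $G^0$.
Multiplication gives a surjective homomorphism $(G'_{\sic}\times Z)\rtimes\Phi\to G$
with finite kernel. Let $\widetilde G$ be the quotient of the source by the
\emph{reduced} kernel. Then $\widetilde G\to G$ is bijective, and
$G'_{\sic}\to \widetilde G'$ is an isogeny with \'etale kernel.
\end{proof}

\begin{lem}\label{invariants}
A subgroup of codimension at most $1$ in $G_\Omega$ fixes no non-zero vector of
$(\Lie G'_{\sic})^*_\Omega$.
\end{lem}

\begin{proof}
Let $\xi$ be fixed by such a subgroup. Its $G'_\Omega$-orbit $C$ has dimension at most
$1$. Suppose that $C$ is a curve. It is smooth, unirational and quasi-affine, so by
L\"uroth's theorem it is the complement of a non-empty finite subset of $\mathbb P^1$.
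The automorphisms of $C$ which fix a given boundary point form a solvable subgroup of
finite index in the group of all automorphisms. The group $G'(\Omega)$ is perfect. It
has no proper abstract subgroup of finite index, since it is generated by its maximal
tori, which are divisible. So it acts trivially on $C$, which is absurd.

Hence $\xi$ is $G'_\Omega$-invariant. Invariance under a maximal torus $T$ of
$G'_{\sic}$ shows that $\xi$ kills all root vectors $e_\alpha$. The identity
$$\Ad(u_\alpha(1))e_{-\alpha}=e_{-\alpha}+h_\alpha-e_\alpha,\qquad
h_\alpha:=\mathrm d\alpha^\vee(1),$$
which comes from $\SL_2$, shows that $\xi$ also kills all $h_\alpha$. These span
$\Lie T$, because $G'_{\sic}$ is simply connected. Thus $\xi=0$.
\end{proof}

\section{Deformation rings}\label{sec_def}

Let $G$ and $\rhobar$ be as in the introduction, put $R=R^{\square}_{\rhobar}$ and let
$\rho^{\univ}$ be the universal lift. Let $N$ be either $G$ or $G'$, and let $B$ be the
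framed deformation ring of $\Gamma\to (G/N)(k)$. Thus $B=\OO$ in the first case and
$B=R^{\square}_{\psibar}$ in the second. Only the first case is needed for Theorem
\ref{intro_1}.

We use Tate's theorems \cite[(7.1.8), (7.2.6), (7.3.1)]{NSW} in the following form. If
$M$ is a finite discrete $\Gamma$-module of $p$-power order then the groups
$H^i(\Gamma,M)$ are finite, they vanish for $i>2$, and
\begin{equation}\label{tate}
H^2(\Gamma,M)\cong M(-1)_\Gamma,\qquad |Z^1(\Gamma,M)|=|M|^{d+1}\,|H^2(\Gamma,M)|.
\end{equation}
Here $Z^1$ denotes continuous cocycles, and the isomorphism is natural in $M$.

Let $M$ be a finitely generated $R$-module. Every derivation $R\to M$ is continuous by
the Leibniz rule. The universal property of $R$, applied to the square-zero extension
$R\oplus M$, therefore gives
\begin{equation}\label{tangent}
\Der_B(R,M)\cong Z^1(\Gamma,\Lie N\otimes_\OO M),
\end{equation}
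where $\Gamma$ acts through $\Ad\circ\rho^{\univ}$.

\begin{prop}\label{present}
There is an isomorphism of $B$-algebras
$$R\cong B\br{x_1,\dots,x_r}/(f_1,\dots,f_s),\qquad r-s=(d+1)\dim N_k.$$
\end{prop}

\begin{proof}
This is Mazur's argument \cite[Section 1.6]{Maz}, in the relative form found in
\cite[Proposition 4.3]{BIP}. Put $r=\dim_k Z^1(\Gamma,\Lie N_k)$ and
$s=\dim_k H^2(\Gamma,\Lie N_k)$, so that $r-s$ is as stated by \eqref{tate}. By
\eqref{tangent} with $M=k$ we can write $R=P/I$, where $P=B\br{x_1,\dots,x_r}$ has
maximal ideal $\mm$ and $I\subseteq \mm^2+\mm_BP$. We must show that
$\dim_k I/\mm I\le s$.

By the Artin--Rees lemma, for large $n$ the kernel of
$P_n:=P/(\mm I+\mm^n)\to R/\mm^nR$ is $I/\mm I$. Consider the problem of lifting
$\rho^{\univ}\bmod \mm^n$ to $G(P_n)$, compatibly with the representation
$\Gamma\to (G/N)(B)\to(G/N)(P_n)$. As $G\to G/N$ is smooth, the obstruction is a class
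in $H^2(\Gamma,\Lie N_k)\otimes_k I/\mm I$, that is, a linear map
$(I/\mm I)^*\to H^2(\Gamma,\Lie N_k)$. If $u$ lies in its kernel then the problem can
be solved over $P_u:=P_n/\ker u$, and we get a $B$-algebra map $R\to P_u$ lifting
$R\to R/\mm^nR$. The composite $P\to R\to P_u$ and the projection $P\to P_u$ differ by
a $B$-derivation with values in a module killed by $\mm$. Such a derivation vanishes on
$\mm^2+\mm_BP$. So the projection kills $I$, and $u=0$.
\end{proof}

\section{Continuity}\label{sec_cont}

Let $(A,\mm)$ be a complete local noetherian domain with finite residue field of
characteristic $p$. Let $\Omega$ be an algebraic closure of $\Frac A$, and let
$K\subseteq \Omega$ be a finite extension of $\Frac A$. The following notion is the one
used in \cite[Section 4.1]{PQ}.

\begin{defi}
A map from $\Gamma$ to an $A$-module is \emph{$A$-continuous} if it takes values in a
finitely generated submodule and is continuous for the $\mm$-adic topology on that
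submodule. A map to the $\Omega$-points of an affine variety is $A$-continuous if its
coordinates are.
\end{defi}

The choice of submodule is immaterial by the Artin--Rees lemma. Bilinear maps of
finitely generated $A$-modules are continuous, so the $A$-continuous functions
$\Gamma\to\Omega$ form an $\Omega$-algebra. Hence the choice of coordinates is also
immaterial, and $A$-continuity is preserved by morphisms of affine $\Omega$-varieties.

\begin{lem}\label{char_p}
If $A$ has characteristic $p$ then the following hold:
\begin{enumerate}
\item the $K$-vector space $\Der(K)$ of all derivations $K\to K$ has dimension $\dim A$;
\item each $\partial\in\Der(K)$ maps a finitely generated $A$-submodule of $K$
continuously into another one, and so it preserves $A$-continuous functions
$\Gamma\to K$;
\item if $\pi:\widetilde H\to H$ is a bijective homomorphism of smooth affine groups
over $\Omega$ and $\sigma:\Gamma\to H(\Omega)$ is $A$-continuous, then so is
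$\pi^{-1}\circ\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
By Cohen's theorem $A$ is finite over a subring $\Fp\br{t_1,\dots,t_n}$ with
$n=\dim A$. In particular $A$ is finite over its subring $A^p$ of $p$-th powers. The
degree of a field over its subfield of $p$-th powers is unchanged by finite extensions,
so $[K:K^p]=p^n$. This gives (1). Part (2) holds because $\partial$ is $A^p$-linear and
$A$ is finite over $A^p$.

Since $A^{1/p}$ is finite over $A$, the map $x\mapsto x^{1/p}$ takes a finitely
generated $A$-submodule of $\Omega$ homeomorphically onto another one. Thus $p$-th
roots of $A$-continuous functions are $A$-continuous. The scheme-theoretic kernel of
$\pi$ is infinitesimal, so it is killed by some power of Frobenius. Hence there is an
$e$ such that the $p^e$-th power of every regular function on $\widetilde H$ comes from
$H$, and (3) follows.
\end{proof}

The next statement is a standard extension of \eqref{tate}. Here $A$ may have either
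characteristic.

\begin{prop}\label{euler}
Let $V$ be a finite dimensional representation of $\Gamma$ over $K$ such that
$\Gamma\to\End_K(V)$ is $A$-continuous. The space $Z^1(\Gamma,V)$ of $A$-continuous
cocycles satisfies
$$\dim_K Z^1(\Gamma,V)=(d+1)\dim_K V+h^2(V).$$
\end{prop}

\begin{proof}
Restriction of scalars multiplies every term by $[K:\Frac A]$, so we may assume that
$K=\Frac A$. The $\Gamma$-translates of a basis of $V$ span a finitely generated
$A$-module $M$ with continuous $\Gamma$-action. Clearing denominators gives
$Z^1(\Gamma,V)=Z^1(\Gamma,M)\otimes_AK$.

Let $I$ be the augmentation ideal of $\Zp\br{\Gamma}$. Choose a minimal projective
resolution $\dots\to P_2\to P_1\to I$ by compact $\Zp\br{\Gamma}$-modules, dual to a
minimal injective resolution of the Pontryagin dual of $I$. On finite modules the
functors $C^i=\Hom_\Gamma(P_i,-)$ are exact, $\Hom_\Gamma(I,-)=Z^1(\Gamma,-)$, and
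$\Ext^{i}_\Gamma(I,-)=H^{i+1}(\Gamma,-)$ for $i\ge1$. Minimality means that the
differentials of $C^\bullet$ vanish on simple modules. Hence $C^1$ and $C^2$ take
finite values and $C^3=0$.

Put $M_n=M/\mm^nM$ and $\widehat C^i=\varprojlim_n C^i(M_n)$. Exactness gives
$C^i(M_{n+1})\otimes_A A/\mm^n=C^i(M_n)$. So $\widehat C^i$ is a finitely generated
$A$-module with $\widehat C^i/\mm^n\widehat C^i=C^i(M_n)$. From \eqref{tate} we get an
exact sequence
$$0\to Z^1(\Gamma,M)\to \widehat C^1\to \widehat C^2\to M(-1)_\Gamma\to 0$$
and the equalities $|C^1(M_n)|=|M_n|^{d+1}|C^2(M_n)|$. Comparing the leading terms of
Hilbert--Samuel polynomials, we find that
$\rank \widehat C^1-\rank \widehat C^2=(d+1)\rank M$. Taking ranks in the exact
sequence finishes the proof.
\end{proof}

\section{Bounding the dimension}\label{sec_bound}

This section contains the main argument. Let $G$ be a generalised reductive group over
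$k$, let $A$ be a complete local noetherian $k$-algebra with residue field $k$ which is
a domain, and let $\Omega\supseteq\kbar$ be an algebraic closure of $\Frac A$. Let
$\rho:\Gamma\to G(A)$ be a continuous representation such that
\begin{equation}\label{generate}
\text{the coordinates of the $\rho(\gamma)$ generate a dense $k$-subalgebra of $A$.}
\end{equation}
This condition holds for quotients of $R^{\square}_{\rhobar}/\varpi$. Indeed, by
\eqref{tangent} with $N=G$ and $M=k$, no non-zero tangent vector kills all the
coordinates of the $\rho^{\univ}(\gamma)$.

\subsection{Logarithmic derivatives}
Let $K\subseteq\Omega$ be a finite extension of $\Frac A$, and let $H\subseteq\GL_m$ be
a smooth affine group over a finite subfield $k'$ of $K$. For $\partial\in\Der(K)$ and
$x\in H(K)$ put
$$\delta_\partial x:=\partial(x)\,x^{-1}.$$
This is $K$-linear in $\partial$, and it vanishes if and only if $\partial$ kills the
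coordinates of $x$. Since $k'$ is perfect, $a\mapsto a+\varepsilon\partial(a)$ is a
homomorphism of $k'$-algebras from $K$ to the dual numbers $K[\varepsilon]$. It sends
$x$ to $(1+\varepsilon\,\delta_\partial x)x$. It follows that
$\delta_\partial x\in(\Lie H)_K$, that $\delta_\partial$ commutes with homomorphisms of
groups over $k'$, and that
$$\delta_\partial(xy)=\delta_\partial x+\Ad(x)\,\delta_\partial y.$$
By Lemma \ref{char_p}\,(2), an $A$-continuous homomorphism $\sigma:\Gamma\to H(K)$
therefore gives a $K$-linear map
$$\Der(K)\to Z^1(\Gamma,(\Lie H)_K),\qquad
\partial\mapsto\delta_\partial\sigma:=[\gamma\mapsto\delta_\partial(\sigma(\gamma))].$$
For tori the rank of this map satisfies a bound with no $h^2$ term.

\begin{lem}\label{torus}
Let $T$ be a smooth affine group over $k'$ such that $T^0$ is a split torus and every
geometric component of $T$ contains a $k'$-point. If $\tau:\Gamma\to T(K)$ is an
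$A$-continuous homomorphism then $\partial\mapsto\delta_\partial\tau$ has rank at most
$(d+1)\dim T$.
\end{lem}

\begin{proof}
The subgroup $\Gamma_1=\tau^{-1}(T^0(K))$ is open, and $\Gamma/\Gamma_1$ acts by
conjugation on the cocharacter lattice $X$ of $T^0$. As the cyclotomic character has
infinite order, $h^2(X\otimes\Qp)=0$. By Proposition \ref{euler} for the ring $\Zp$,
the torsion-free module $Z^1(\Gamma,X\otimes\Zp)$ has rank $(d+1)\dim T$. So its image
$W$ in $Z^1(\Gamma,X\otimes\Fp)$ has dimension at most $(d+1)\dim T$. We identify
$(\Lie T)_K$ with $X\otimes K$ and show that $\delta_\partial\tau\in W\otimes_{\Fp}K$.
Since $\delta_\partial\tau$ restricts to a continuous homomorphism on $\Gamma_1$, and
$H^1(\Gamma_1,\Fp)$ is finite, it takes only finitely many values. So it is enough to
show that $(1\otimes\ell)\circ\delta_\partial\tau\in W$ for every $\Fp$-linear map
$\ell:K\to\Fp$.

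Write $\tau(\gamma)=z(\gamma)\phi(\gamma)$ with $z(\gamma)\in T^0(K)$ and
$\phi(\gamma)\in T(k')$. Then $z$ is a well defined cocycle with values in
$$T^0(K)/T^0(k')=X\otimes D,\qquad D:=K^\times/k'^{\times},$$
and $\delta_\partial\tau$ is obtained from $z$ by applying the homomorphism $D\to K$,
$a\mapsto\partial(a)/a$. The group $D$ has no $p$-torsion. Hence elements of $D$ which
form a basis of $D/D^p$ also form a basis of $D/D^{p^n}$ over $\mathbb Z/p^n$, for
every $n$. It follows that $a\mapsto\ell(\partial(a)/a)$ lifts to a homomorphism
$\tilde\ell:D\to\Zp$. The cocycle $(1\otimes\tilde\ell)\circ z:\Gamma\to X\otimes\Zp$
then lifts $(1\otimes\ell)\circ\delta_\partial\tau$.

It remains to see that this cocycle is continuous, which may be checked on $\Gamma_1$.
There it is a homomorphism factoring through $\tau|_{\Gamma_1}$, which has closed
kernel and abelian image. So it factors through the profinite abelianisation of
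$\Gamma_1$. By local class field theory the $p^n$-th powers are open in this group, and
thus every homomorphism from it to $X\otimes\Zp$ is continuous.
\end{proof}

\subsection{Counting derivations}

\begin{prop}\label{count}
Let $Q$ be a subgroup of $G_{\kbar}$ with unipotent radical $U$ and normaliser
$N_G(Q)$. Suppose that for some $g\in G(\Omega)$ the representation
$\rho'=g^{-1}\rho g$ takes values in $Q(\Omega)$ and has Zariski dense image in
$(Q/U)_\Omega$. Then
$$\dim A\le \dim G-\dim N_G(Q)+(d+1)\dim Q+h^2((\Lie U)_\Omega),$$
where $\Gamma$ acts on $(\Lie U)_\Omega$ through $\rho'$.
\end{prop}

\begin{proof}
The image of $g$ in the $\kbar$-variety $G_{\kbar}/N_G(Q)$ is defined over an
algebraically closed subfield $\Omega_0\subseteq\Omega$ of transcendence degree at most
$\dim G-\dim N_G(Q)$ over $\kbar$, and it lifts to $G(\Omega_0)$. Multiplying $g$ on
the right by an element of $N_G(Q)(\Omega)$ affects neither the hypothesis nor the
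conclusion. So we may assume that $g\in G(\Omega_0)$.

Let $\widetilde H\to Q/U$ be given by Lemma \ref{cover}, and put
$T=\widetilde H/\widetilde H'$. The projection of $\rho'$ to $Q/U$ lifts uniquely to a
homomorphism $\sigma:\Gamma\to\widetilde H(\Omega)$. It has dense image, and it is
$A$-continuous by Lemma \ref{char_p}\,(3). Let $\tau:\Gamma\to T(\Omega)$ be induced
by $\sigma$. Choose a finite extension $k'$ of $k$ over which all these groups and the
maps between them are defined, and over which $T$ is as in Lemma \ref{torus}. Let $K$
be the field generated over $\Frac A$ by $k'$, the coordinates of $g$ and the
coordinates of all the $\sigma(\gamma)$. It is finite over $\Frac A$, because $\sigma$
is $A$-continuous.

By Lemma \ref{char_p}\,(1) the space $\DD_0:=\Der(K)$ has dimension $\dim A$. We filter
it by the subspaces
\begin{align*}
\DD_1&=\{\partial\in\DD_0:\delta_\partial g=0\},&
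\DD_2&=\{\partial\in\DD_1:\delta_\partial\tau=0\},\\
\DD_3&=\{\partial\in\DD_2:\delta_\partial\sigma=0\},&
\DD_4&=\{\partial\in\DD_3:\delta_\partial\rho'=0\},
\end{align*}
and bound each step.
\begin{enumerate}
\item Restriction embeds $\DD_0/\DD_1$ in the space of derivations $k'(g)\to K$. As
$k'(g)$ is finitely generated over a perfect field, the dimension of this space is the
transcendence degree of $k'(g)$. This is at most $\dim G-\dim N_G(Q)$.
\item Lemma \ref{torus} gives $\dim\DD_1/\DD_2\le(d+1)\dim T$.
\item The map $\partial\mapsto\delta_\partial\sigma$ embeds $\DD_2/\DD_3$ in
$Z^1(\Gamma,(\Lie\widetilde H')_K)$. We have
$\Lie\widetilde H'=\Lie\widetilde H'_{\sic}$ and $\sigma$ has dense image, so
$h^2((\Lie\widetilde H')_K)=0$ by \eqref{h2_dense} and Lemma \ref{invariants}.
Proposition \ref{euler} gives $\dim\DD_2/\DD_3\le(d+1)\dim\widetilde H'$.
\item The map $\partial\mapsto\delta_\partial\rho'$ embeds $\DD_3/\DD_4$ in
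$Z^1(\Gamma,(\Lie U)_K)$. By Proposition \ref{euler} this space has dimension
$(d+1)\dim U+h^2((\Lie U)_K)$.
\item An element of $\DD_4$ kills the coordinates of
$\rho(\gamma)=g\rho'(\gamma)g^{-1}$ for all $\gamma$. So it kills $A$, by
\eqref{generate} and Lemma \ref{char_p}\,(2). It also kills the generators of $K$ over
$\Frac A$. Hence $\DD_4=0$.
\end{enumerate}
Since $\dim T+\dim\widetilde H'+\dim U=\dim Q$, these bounds add up to the assertion.
\end{proof}

\begin{thm}\label{thm_bound}
If $J$ is the Zariski closure of $\rho(\Gamma)$ in $G_\Omega$ then
$$\dim A\le(d+1)\dim G-d\min(2,\ \dim G-\dim J).$$
\end{thm}

\begin{proof}
Put $c=(d+1)\dim G-\dim A$. Replace $J$ by a conjugate as in Corollary \ref{position},
let $\lambda$ and $H$ be as there, and write $U=U_\lambda$, $u=\dim U$. Proposition
\ref{count} applies to $Q=H\ltimes U$ and gives
\begin{equation}\label{codim}
c\ge d(\dim G-\dim Q)+(\dim N_G(Q)-\dim Q)-h^2((\Lie U)_\Omega).
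\end{equation}
Note that $\dim G-\dim Q=u+\dim L_\lambda-\dim H$. If $u=0$ then $J=Q$ and we are done.
So let $u\ge1$.

Suppose that $\lambda(\Gm)\not\subseteq H$. As $\lambda(\Gm)$ is central in $L_\lambda$,
it normalises $Q$. Hence $\dim L_\lambda>\dim H$ and $\dim N_G(Q)>\dim Q$. The trivial
bound $h^2\le u$ in \eqref{codim} gives
$$c\ge d(u+1)+1-u=2d+(d-1)(u-1)\ge 2d.$$

Suppose that $\lambda(\Gm)\subseteq H$. Then $J=H\ltimes(J\cap U)$ contains
$\lambda(\Gm)$, which has no non-zero invariants in $(\Lie U)^*$. So the $h^2$ term
vanishes by \eqref{h2_dense}, and $c\ge d(\dim G-\dim Q)\ge du$. This suffices if
$u\ge2$ or $J=Q$. In the remaining case $u=1$ and the connected group $J\cap U$ is
trivial, so that $J=H$. Proposition \ref{count} applied to $H$ then gives
$c\ge d(\dim G-\dim J)$.
\end{proof}

\section{Complete intersection}\label{sec_ci}

We return to the notation of Section \ref{sec_def} and put $n=(d+1)\dim N_k$.

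\begin{defi}
A prime $\pp$ of $R$, with residue field $\kappa(\pp)$, is \emph{special} if
$h^2((\Lie G'_{\sic})_{\kappa(\pp)})\neq0$. We use the same term for the corresponding
prime in a quotient of $R$.
\end{defi}

The special primes form the support of the finitely generated $R$-module
$(\Lie G'_{\sic}\otimes_\OO R)(-1)_\Gamma$, and hence a closed subset of $\Spec R$.

\begin{lem}\label{fibre}
Let $\pp$ be a prime of $R$ containing $\mm_BR$. Then $\dim R/\pp\le n$. If $\pp$ is
special then $\dim R/\pp\le n-2d$.
\end{lem}

\begin{proof}
Let $G_1\subseteq G_k$ be the preimage of the finite subgroup of $(G/N)(k)$ onto which
$\Gamma$ maps. It is generalised reductive, with $G_1^0=N_k^0$ and $G_1'=G'_k$. Since
$\pp\supseteq\mm_BR$, the representation $\rho^{\univ}\bmod\pp$ takes values in
$G_1(R/\pp)$, and it satisfies \eqref{generate}. Apply Theorem \ref{thm_bound} to
$G_1$. If $\pp$ is special then $J^0$ has codimension at least $2$ in $G_1$, by
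\eqref{h2_dense} and Lemma \ref{invariants}.
\end{proof}

\begin{thm}\label{thm_flat}
The ring $R$ is flat over $B$. If $S$ is a regular local quotient of $B$ then
$R_S:=R\otimes_BS$ is a complete intersection of dimension $\dim S+n$, and its special
primes have height at least $2d$.
\end{thm}

\begin{proof}
By Proposition \ref{present} and Lemma \ref{fibre}, the ring
$k\br{x_1,\dots,x_r}/(f_1,\dots,f_s)$ has dimension at most $n=r-s$. So its dimension
is $n$, and $f_1,\dots,f_s$ is a regular sequence in $k\br{x_1,\dots,x_r}$. By
\cite[Corollary to Theorem 22.5]{Mat} the sequence is regular in $B\br{x_1,\dots,x_r}$
and the quotient $R$ is $B$-flat. The same holds over $S$, so $R_S$ is a complete
intersection of dimension $\dim S+n$.

If $\pp$ is a special prime of $R_S$ then every prime containing it is special, and
Lemma \ref{fibre} gives
$$\dim R_S/\pp\le\dim S+\dim\,(R_S/\pp)\otimes_Sk\le\dim R_S-2d.$$
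As $R_S$ is Cohen--Macaulay, $\pp$ has height at least $2d$.
\end{proof}

\begin{cor}\label{cor_lci}
The $\OO$-algebra $R$ is a flat local complete intersection of relative dimension
$(d+1)\dim G_k$, and $\rhobar$ lifts to the ring of integers of a finite extension of $L$.
\end{cor}

\begin{proof}
Take $N=G$ and $S=B=\OO$ in Theorem \ref{thm_flat}. By flatness $R[1/p]\neq0$. The
residue field at any of its maximal ideals is finite over $L$, and $R$ maps to the ring
of integers of that field by a local homomorphism.
\end{proof}

\section{Irreducible components and normality}\label{sec_comp}

\subsection{Serre's criterion for normality}
We keep the notation of Theorem \ref{thm_flat}.

\begin{prop}\label{regular}
The ring $R_S[1/p]$ is regular in codimension $2d-1$ and normal. If $N=G'$ and
$\pi_1(G')$ is \'etale then the same holds for $R_S$.
\end{prop}

\begin{proof}
Let $\pp$ be a prime of $R_S$ of height at most $2d-1$, and put $A=R_S/\pp$,
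$K=\Frac A$. By Theorem \ref{thm_flat} it is not special. We claim that
$h^2((\Lie N)_K)=0$ if $p\notin\pp$, or if $N=G'$ and $\pi_1(G')$ is \'etale. In both
cases $(\Lie G')_K=(\Lie G'_{\sic})_K$, which proves the claim for $N=G'$. If $N=G$
then $K$ has characteristic zero. As $\Gamma$ acts on $(\Lie G/\Lie G')_K$ through a
finite group, $h^2$ vanishes for this quotient too, and the claim follows.

By \eqref{tangent} and Proposition \ref{euler}, the $A$-module $\Der_B(R,A)$ has rank
$n=r-s$. This module is the kernel of the Jacobian matrix
$(\partial f_j/\partial x_i):A^r\to A^s$, which therefore has rank $s$. So
$f_1,\dots,f_s$ are linearly independent in the cotangent space of the regular ring
$S\br{x_1,\dots,x_r}$ at the preimage of $\pp$. Hence $(R_S)_\pp$ is regular. Since
$R_S$ is Cohen--Macaulay and $2d-1\ge1$, normality follows from Serre's criterion.
\end{proof}

\begin{cor}\label{cor_normal}
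The ring $R[1/p]$ is normal and $R$ is reduced.
\end{cor}

\begin{proof}
Take $N=G$ and $S=\OO$ in Proposition \ref{regular}. By flatness $R$ is a subring of
$R[1/p]$.
\end{proof}

This completes the proof of Theorem \ref{intro_1}.

\subsection{Irreducible components}
From now on $N=G'$, so that $B=R^{\square}_{\psibar}$. Corollary \ref{cor_lci} for
$G/G'$ shows that $B$ is $\OO$-flat and that $\psibar$ lifts to characteristic zero.
Thus $L$ has a finite Galois extension which is large in the sense of Section
\ref{intro_BJ}. The following description of $B$ is due to Pa\v{s}k\={u}nas--Quast
\cite{defT}; we include a proof.

\begin{prop}\label{tori}
If $L$ is large then $B\cong\OO[\mu]\br{z_1,\dots,z_t}$ for some $t$. Its minimal primes
are the kernels $\qq_\chi$ of the maps $B\to\OO\br{z_1,\dots,z_t}$ given by the
characters $\chi:\mu\to\OO^\times$.
\end{prop}

\begin{proof}
Put $X=X^*(G^0/G')$ and fix a lift $\psi$ of $\psibar$ to $\OO$. The lifts of $\psibar$
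to an artinian ring $A$ are the products $z\psi$ with
$z\in Z^1(\Gamma,\Hom(X,1+\mm_A))$. Let $I$ be the augmentation ideal of
$\Zp\br{\Gamma}$, and let $Y$ be the compact module of coinvariants of $I\otimes X$.
For every finite abelian $p$-group $D$ we have
$$Z^1(\Gamma,\Hom(X,D))=\Hom_\Gamma(I,\Hom(X,D))=\Hom(Y,D).$$
Taking $D=\Fp$ shows that $Y$ is finitely generated over $\Zp$. Taking $D=1+\mm_A$
shows that $B\cong\OO\br{Y}$.

By passage to the limit the identity also holds for $D=\Qp$ and $D=\Qp/\Zp$. The dual
of the torsion subgroup of $Y$ is the cokernel of $\Hom(Y,\Qp)\to\Hom(Y,\Qp/\Zp)$. Since
$H^2(\Gamma,\Hom(X,\Qp))=0$, the long exact sequence identifies this cokernel with
$H^2(\Gamma,\Hom(X,\Zp))$, which is dual to $\mu$ by Tate duality. So
$Y\cong\mu\times\Zp^t$, and the assertions follow.
\end{proof}

\begin{cor}\label{cor_chi}
Suppose that $\pi_1(G')$ is \'etale and $L$ is large. Then
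$R^{\square,\chi}_{\rhobar}=R/\qq_\chi R$ and $R^{\square,\chi}_{\rhobar}/\varpi$ are
normal complete intersection domains, regular in codimension $2d-1$. They are factorial
if $d\ge2$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm_flat} and Proposition \ref{regular} with $S=B/\qq_\chi$ and
$S=B/(\qq_\chi,\varpi)$, and recall that a normal local ring is a domain. By a theorem
of Grothendieck \cite[Expos\'e XI, Corollaire 3.14]{SGA2}, a local complete
intersection which is regular in codimension $3$ is factorial.
\end{proof}

\begin{cor}\label{cor_BJ}
If $\pi_1(G')$ is \'etale then $B\to R$ induces a bijection on minimal primes.
\end{cor}

\begin{proof}
Suppose first that $L$ is large. The ideal $\qq_\chi R$ is prime by Corollary
\ref{cor_chi}, and it lies over $\qq_\chi$ by faithful flatness. Every prime of $R$
contains one of these ideals, so they are exactly the minimal primes of $R$.

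In general, let $L'$ be a large finite Galois extension of $L$, with ring of integers
$\OO'$. The deformation rings over $\OO'$ are $R\otimes_\OO\OO'$ and
$B\otimes_\OO\OO'$, and the bijection between their minimal primes is
$\Gal(L'/L)$-equivariant. Since $R$ and $B$ are $\OO$-flat, their minimal primes
correspond to the Galois orbits.
\end{proof}

\begin{remar}
A lift of $\psibar$ to $\OO$ defines a regular quotient $S=\OO$ of $B$, and $R_S$ is
then the deformation ring with fixed determinant. So Theorem \ref{thm_flat} and
Proposition \ref{regular} apply to this ring and to its special fibre with no further
argument.
\end{remar}

\begin{thebibliography}{99}

\bibitem{BMR} M.~Bate, B.~Martin and G.~R\"ohrle,
\emph{A geometric approach to complete reducibility},
Invent. Math. \textbf{161} (2005), 177--218.

\bibitem{BIP} G.~B\"ockle, A.~Iyengar and V.~Pa\v{s}k\={u}nas,
\emph{On local Galois deformation rings},
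Forum Math. Pi \textbf{11} (2023); arXiv:2110.01638.

\bibitem{BJ} G.~B\"ockle and A.-K.~Juschka,
\emph{Equidimensionality of universal pseudodeformation rings in characteristic $p$ for
absolute Galois groups of $p$-adic fields},
Forum Math. Sigma \textbf{11} (2023).

\bibitem{Con} B.~Conrad,
\emph{Reductive group schemes},
in: Autour des sch\'emas en groupes, Vol.~I, Panor. Synth\`eses \textbf{42/43},
Soc. Math. France, 2014.

\bibitem{SGA2} A.~Grothendieck,
\emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux
et globaux (SGA~2)}, North-Holland, 1968.

\bibitem{KP} I.~Kim and P.~Pansu,
\emph{Density of Zariski density for surface groups}, arXiv:1009.2258.

\bibitem{LL} M.~Larsen and A.~Lubotzky,
\emph{Representation varieties of Fuchsian groups}, arXiv:1203.3408.

\bibitem{Mar} B.~Martin,
\emph{Reductive subgroups of reductive groups in nonzero characteristic},
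J. Algebra \textbf{262} (2003), 265--286.

\bibitem{Mat} H.~Matsumura,
\emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Maz} B.~Mazur,
\emph{Deforming Galois representations},
in: Galois groups over $\mathbb Q$, MSRI Publ. \textbf{16}, Springer, 1989, 385--437.

\bibitem{Mik} Y.~Mikami,
\emph{Geometric properties of the analytic Emerton--Gee stack}, arXiv:2610.38115.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg,
\emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem{PQ} V.~Pa\v{s}k\={u}nas and J.~Quast,
\emph{On local Galois deformation rings: generalised reductive groups},
arXiv:2404.14622.

\bibitem{defT} V.~Pa\v{s}k\={u}nas and J.~Quast,
\emph{On local Galois deformation rings: generalised tori},
Forum Math. Sigma \textbf{13} (2025).

\end{thebibliography}

\end{document}
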